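\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GW}{GW^{\mathcal H}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Counting Elliptic Curves in K3 Surfaces by a Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Lee--Leung formula for the genus one family
GW-invariants of K3 surfaces in classes of index two. The sum formula along an
elliptic fiber expresses these invariants through two commuting $3\times3$
matrices. The primitive case supplies two eigenvalues of each matrix, and the
trace supplies the third. The same argument gives the formula in every genus.
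\end{abstract}

Let $X$ be a K3 surface and let $A\in H_2(X;\mathbb Z)$ have square $2d-2$ and
index $r$, so that $A/r$ is primitive. G\"ottsche's extension \cite{go} of the
Yau--Zaslow formula \cite{yz} predicts that the number $N_1(d,r)$ of elliptic
curves of class $A$ through a general point is independent of $r$, with
\[
\sum_{d\ge0}N_1(d,r)\,t^{d-1}=\frac{L(t)}{\Delta(t)} .
\]
Here $\sigma(k)$ is the sum of the divisors of $k$, $D=t\,\frac{d}{dt}$, and
\[
G_2(t)=-\frac1{24}+\sum_{k\ge1}\sigma(k)\,t^k,\qquad L=DG_2,\qquad
\Delta(t)=t\prod_{l\ge1}(1-t^l)^{24}.
\]
Bryan and Leung \cite{bl} settled the case $r=1$. Lee and Leung \cite{ll2}
settled the case $r=2$ by the following theorem, in which $\GW_{A,g}$ is the
family GW-invariant of genus $g$ with $g$ point constraints.

\begin{theorem}\label{T:Main}
Let $A$ be a class of index two on a K3 surface, and let $B$ be a primitive
class of the same square. Then
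\[
\GW_{A,1}=\GW_{B,1}+2\,\GW_{A/2,1}.
\]
\end{theorem}

An elliptic curve of class $A/2$ is counted once, doubled, in $N_1(d,2)$, while
its three unramified double covers all contribute to $\GW_{A,1}$. Thus the
theorem says that $N_1(d,2)=N_1(d,1)$. We will prove at no extra cost that
\begin{equation}\label{all-g}
\GW_{A,g}=\GW_{B,g}+2^{4g-3}\,\GW_{A/2,g}\qquad\text{for all }g\ge0 .
\end{equation}

These statements are known, and only the proof is new. The proof in \cite{ll2}
uses Getzler's genus two TRR (topological recursion relation) together with
three results of \cite{ll1}: the case $g=0$ of (\ref{all-g}), an explicit genus
two sum formula, and an identity of level two quasimodular forms. Bae and
Buelles \cite{bb} obtain (\ref{all-g}) for $g\le2$ from the Katz--Klemm--Vafa
formula \cite{pt}. Oberdieck and Pandharipande \cite{op} treat every genus and
index by means of Pardon's Gromov--Witten/Pairs correspondence. We use none of
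these results. Apart from the general properties of the invariants, which
include the sum formula, our only input is the primitive case \cite{bl}. No
relative invariant of positive genus has to be evaluated.

Several ideas are borrowed. Comparing a sum formula along a fiber with the genus
one TRR is the method of \cite{ip,l2}. The observation that the difference
between the two sides of index two and index one has a parity, and that this
parity is a strong constraint, comes from \cite{ll1}. Constraints are treated as
operators as in \cite{cp,b}, and Abel's theorem restricts contact points as in
\cite{mpt,bc}. What we add is that the operators have size three, so that their
traces and the parity determine the answer.

Section 1 recalls the family invariants and writes the sum formula in terms of
matrices. Section 2 finds the traces of these matrices up to constants. Section
3 proves (\ref{all-g}), and with it Theorem~\ref{T:Main}.

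\section{Sum Formula for Family GW-Invariants}

The family invariants of \cite{l1} coincide with the twistor family invariants
of \cite{bl}. For curve classes on a projective K3 surface they are the
integrals over the reduced virtual class of $\Mbar_{g,n}(X,A)$, which has
complex dimension $g+n$ \cite{bl,mp}, and we compute them in this form. The
number $\GW_{A,g}$ depends only on $g$ and on the square and index of $A$. If
$B_n$ is primitive and $B_n^2=2n$, the theorem of \cite{bl} reads
\begin{equation}\label{BL}
\sum_{n\in\mathbb Z}\GW_{B_n,g}\;t^n=\frac{L(t)^g}{\Delta(t)} .
\end{equation}

Let $X\to\PP^1$ be an elliptic K3 surface with section $s$ and fiber class $F$.
We use two constraints at a marked point: the point class $pt$, and
$\tau(F)=\psi\cdot ev^*F$, where $\psi$ is the cotangent line class. Both have
codimension two, so an invariant with $g$ of them vanishes unless its genus is
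$g$. For $A\in\operatorname{Pic}X$ with $A\cdot F=2$ and
$\gamma_i\in\{pt,\tau(F)\}$, put
\[
Z_A(\gamma_1,\dots,\gamma_g)=\sum_{d\in\mathbb Z}
\GW_{A+dF,g}(\gamma_1,\dots,\gamma_g)\;t^{(A+dF)^2/2}\ \in\ K:=\QQ((t)).
\]
Adding $F$ to a class multiplies its monomial by $t^2$. We write $Z_A$ for the
series with $g=0$.

\begin{lemma}\label{L:TRR}
$Z_A(\tau(F))=\frac16\,DZ_A$.
\end{lemma}

\begin{proof}
By the genus one TRR, $\psi$ is $\frac1{24}$ times the push-forward under the
map gluing two points of a rational curve, plus the locus where the marked point
lies on a nonconstant rational tail. Apply the composition law \cite{l1,mpt}.
The ordinary GW classes of $X$ vanish in nonzero degree, so in the second term
the genus one part is constant. Its virtual class
$c_2(X)\cap[\Mbar_{1,1}\times X]$ pushes forward to zero in $X$, so this term
vanishes. If $\{H_a\}$ and $\{H^a\}$ are dual bases of $H^*(X)$, the first term
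and the divisor equation give
\[
\GW_{A,1}(\tau(F))=\frac1{24}\sum_a\GW_{A,0}(F,H_a,H^a)
=\frac{(A\cdot F)\,A^2}{24}\,\GW_{A,0}=\frac16\cdot\frac{A^2}{2}\,\GW_{A,0}.
\]
The same holds for each class $A+dF$.
\end{proof}

Fix a smooth fiber $E\subset X$, and let $Y=E\times\PP^1$ with ends $E_0$ and
$E_\infty$. A curve of degree two over $\PP^1$ meets $E$ with contact orders
$\mu=(2)$ or $\mu=(1,1)$. Its ordered contact points lie in $E^\mu=E$ or $E^2$,
and the gluing factors are $c_{(2)}=2$ and $c_{(1,1)}=\frac12$. Put
\[
H=H_*(E;\QQ)\oplus H_*(E^2;\QQ).
\]
In $Y$ we consider relative stable maps of degree two over $\PP^1$ whose domains
may be disconnected, but whose connected components all have positive degree
over $\PP^1$. A map of degree $k$ over $E$ has weight $t^{2k}$. Pushing virtual
classes forward by the contact points, and summing over all genera, degrees and
contact orders, we obtain three objects.
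\begin{itemize}
\item The reduced classes of connected maps to $(X,E)$ of class $A+dF$, with no
interior marked point and with weight $t^{(A+dF)^2/2}$, give a vector
$v_A\in H\otimes K$.
\item Maps to $(Y,E_0\cup E_\infty)$ with one interior point constrained by
$\gamma$ give correspondences from $E^\mu$ to $E^\nu$. Multiplied by $c_\mu$,
they define an operator $T_\gamma$ on $H\otimes K$. On $Y$, the class $F$ is
that of $E_0$.
\item Maps to $(Y,E_0)$ with no interior point give classes on $E^\mu$.
Multiplied by $c_\mu$, they define by intersection a linear form
$w:H\otimes K\to K$.
\end{itemize}
We write $T=T_{pt}$ and $U=T_{\tau(F)}$.

\begin{prop}[Sum formula \cite{li,mpt,bb}]\label{P:sum}
We have $TU=UT$ and
\[
Z_A(\gamma_1,\dots,\gamma_g)=w\big(T_{\gamma_g}\cdots T_{\gamma_1}v_A\big).
\]
\end{prop}

This is the degeneration formula for
$X\rightsquigarrow X\cup_EY\cup_E\dots\cup_EY$, with one constraint on each copy
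of $Y$ except the last. Likewise $TU$ and $UT$ both equal the operator of
$(Y,E_0\cup E_\infty)$ with the two constraints. Splitting $Y$ into a chain is
the ordinary formula of \cite{li}. Splitting $X$ into $X\cup_EY$ is its reduced
version \cite[\S4]{bb}, whose symplectic form is in \cite[\S4]{ll1}. The
statement in \cite{bb} is written for the classes $ms+dF$, but the argument does
not depend on the class. Indeed, the reduced class comes from the cosection
defined by the holomorphic 2-form of $X$, pulled back to the degeneration. This
cosection is zero on $Y$, and it is surjective for every connected curve whose
projection to $X$ is nonconstant. So the reduced class goes to the $X$ side and
the ordinary class to the $Y$ side. A disconnected curve on the $X$ side has two
independent cosections and contributes zero.

Let $V\subset H$ be the three-dimensional subspace spanned by
\[
[\text{point}]\in H_0(E),\qquad [\text{point}]\in H_0(E^2),\qquad
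[\{x_1+x_2=0\}]\in H_2(E^2).
\]

\begin{lemma}\label{L:V}
The space $V\otimes K$ contains every $v_A$ and is preserved by $T$ and $U$.
\end{lemma}

\begin{proof}
For $c\in E$, the locus $\sum\mu_ix_i=c$ in $E^\mu$ consists of four points if
$\mu=(2)$, and it is a translate of $\{x_1+x_2=0\}$ if $\mu=(1,1)$. Hence, for
each $c$, the classes of algebraic cycles supported on these two loci span $V$.

A curve in $Y$ containing neither end cuts linearly equivalent divisors on $E_0$
and $E_\infty$, because every map $\PP^1\to\operatorname{Pic}E$ is constant.
Applying this to each level of an expanded target, we see that the
correspondences defining $T$ and $U$ are algebraic cycles supported on
\begin{equation}\label{abel}
\textstyle\sum\mu_ix_i=\sum\nu_jy_j .
\end{equation}
They therefore preserve $V\otimes K$. In the same way, the contact divisor of a
relative map to $(X,E)$ of class $A+dF$ belongs to the line bundle
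$\mathcal O(A+dF)|_E=\mathcal O(A)|_E$. So its sum in $E$ is fixed, and
$v_A\in V\otimes K$.
\end{proof}

From now on $T$ and $U$ denote the restrictions to $V\otimes K$. They are
$3\times3$ matrices with entries in $\QQ[[t^2]]$.

\section{Traces}

\begin{prop}\label{P:trace}
There are rational numbers $a_0,a,b_0,b$ such that
\[
\tr T=a_0+a\sum_{k\ge1}k\,\sigma(k)\,t^{2k},\qquad
\tr U=b_0+b\sum_{k\ge1}\sigma(k)\,t^{2k}.
\]
\end{prop}

\begin{proof}
Fix $\gamma$ and $k\ge1$. For $m=1,2$, let $M_{m,k}(E)$ be the moduli space of
connected genus one maps to $(Y,E_0\cup E_\infty)$ of degree $k$ over $E$, with
one interior point and a single contact point of order $m$ on each end. Put
\[
\theta_m(k)=\int_{[M_{m,k}(E)]^{vir}}\gamma\cdot ev_0^*[\text{point}],
\]
where $ev_0$ is evaluation at the contact point on $E_0$.

We first show that the coefficient of $t^{2k}$ in $\tr T_\gamma$ is
$4\theta_1(k)+2\theta_2(k)$. The three basis vectors of $V$ lie in three
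different homology groups. So the diagonal entries involve only the part of the
correspondence with $\mu=\nu$ and of complex dimension $\dim E^\mu$. A connected
curve of genus $h$ with $r$ contact points in all has virtual dimension
$h-1+r$, and adding the constrained point lowers this by one.
\begin{itemize}
\item If $\mu=(2)$, the curve is connected and $r=2$, so $h=1$. The diagonal
entry is $c_{(2)}\theta_2(k)=2\theta_2(k)$.
\item If $\mu=(1,1)$ and the curve is connected, then $r=4$, so $h=0$. This is
impossible for $k\ge1$.
\item If $\mu=(1,1)$ and the curve is disconnected, its contribution is the
product of those of its two components. As in (\ref{abel}), each gives a cycle
supported on the diagonal of $E\times E$. The unconstrained component gives a
cycle of dimension $h+1$, which vanishes unless $h=0$. It is then a line
$\{x\}\times\PP^1$, and gives the diagonal once. The constrained component must
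also give a cycle of dimension one, so it has genus one and gives $\theta_1(k)$
times the diagonal. There are two ways to match the contact points and two ways
to place the constraint. Hence both diagonal entries are
$4c_{(1,1)}\theta_1(k)=2\theta_1(k)$.
\end{itemize}

It remains to see how $\theta_m(k)$ depends on $k$. The domain of a map in
$M_{m,k}(E)$ is a smooth elliptic curve with rational trees attached, and the
image of its fundamental group is one of the $\sigma(k)$ subgroups of index $k$
in $\pi_1(E)$. This divides $M_{m,k}(E)$ into $\sigma(k)$ open and closed parts.
Let $\phi:E'\to E$ be the isogeny belonging to one of them. Every map in that
part has exactly $k$ lifts to $E'\times\PP^1$, so composition with
$\phi\times\mathrm{id}$ makes $M_{m,1}(E')$ an \'etale cover of it of degree
$k$. As $\phi$ is \'etale, the virtual class pulls back to the virtual class.
Under pull-back, $ev_0^*[\text{point}]$ and $pt$ are each multiplied by $k$,
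while $\tau(F)$ is unchanged. By deformation invariance, $\theta_m(1)$ is the
same for $E'$ as for $E$. Therefore
\[
\theta_m(k)=k\,\sigma(k)\,\theta_m(1)\quad\text{for }\gamma=pt,\qquad
\theta_m(k)=\sigma(k)\,\theta_m(1)\quad\text{for }\gamma=\tau(F).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T:Main}}

Choose $X$ so that some fiber contains two disjoint $(-2)$-curves $C_1,C_2$ that
miss $s$. The Kummer surface of a product of two elliptic curves will do, since
it has fibers of type $I_0^*$. Put
\[
A_1=2s+C_1,\qquad A_2=2s+C_1+C_2 .
\]
All the classes $A_j+dF$ are primitive. Indeed, their index divides
$A_j\cdot F=2$. If it were two, their component orthogonal to the unimodular
lattice $\langle s,F\rangle$ would have square divisible by $8$, whereas that
square is $-2$ or $-4$. The exponents $(A_j+dF)^2/2$ run through the odd
integers for $j=1$ and through the even integers for $j=2$. So by (\ref{BL}) and
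Proposition~\ref{P:sum}, the vectors $v_\pm=v_{A_2}\pm v_{A_1}$ satisfy
\begin{equation}\label{prim}
w(T^gv_\pm)=\frac{L(\pm t)^g}{\Delta(\pm t)}\qquad(g\ge0).
\end{equation}

Now put $u=v_{2s}-v_{A_2}$ and $\delta_g=w(T^gu)$. The class $2s+dF$ is
primitive for odd $d$, so those terms cancel, and
\begin{equation}\label{delta}
\delta_g=\sum_{n\in\mathbb Z}\big(\GW_{2B_n,g}-\GW_{B_{4n},g}\big)\,t^{4n},
\qquad B_n=s+(n+1)F .
\end{equation}
Every class of index two has the square of some $2B_n$. In view of (\ref{BL}),
formula (\ref{all-g}) is therefore the comparison of coefficients in the
following identity, and Theorem~\ref{T:Main} is its case $g=1$.

\begin{prop}
For every $g\ge0$, we have $\delta_g=2^{4g-3}\,L(t^4)^g/\Delta(t^4)$.
\end{prop}

\begin{proof}
\emph{Step 1: initial terms.} We claim that
\begin{equation}\label{init}
\delta_1=2+O(t^4),\qquad\delta_2=O(t^4).
\end{equation}
For $n<0$, no curve of class $2B_n$ or $B_{4n}$ passes through a general point,
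since its image lies in $s$. For $n=0$ we may replace these classes by $2F$ and
$F$. A connected curve of either class lies in one fiber, so it cannot pass
through two general points. The genus one maps sending the marked point to a
general point $x$ are the three isogenies of degree two, respectively the one
isomorphism, onto the fiber through $x$. They have no automorphisms. The moduli
space is smooth of dimension two at each of them and the evaluation map is
\'etale there, so each counts once. This proves (\ref{init}).

\medskip\noindent
\emph{Step 2: two eigenvalues.} By (\ref{prim}) and the Cayley--Hamilton
theorem,
\[
\lambda_\pm=L(\pm t)=\pm t+\cdots
\]
are eigenvalues of $T$. The third eigenvalue
$\lambda=\tr T-\lambda_+-\lambda_-$ is a power series in $t^2$, so the three are
distinct. Hence $T$ is diagonalizable over $K$, and $U$ is diagonal in the same
basis, with eigenvalues $\rho_+,\rho_-,\rho$, say. If $x_+,x_-,x$ are the values
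of $w$ on the three eigencomponents of a vector $v$, then
\begin{equation}\label{eig}
w(T^gv)=x_+\lambda_+^g+x_-\lambda_-^g+x\lambda^g,\qquad
w(Uv)=x_+\rho_++x_-\rho_-+x\rho .
\end{equation}
Lemma~\ref{L:TRR} also gives
\begin{equation}\label{ode}
w(Uv)=\tfrac16\,D\big(w(v)\big)\qquad\text{for }v=v_+,\ v_-,\ u .
\end{equation}
Geometric progressions with distinct ratios are linearly independent. So for
$v=v_\pm$, formula (\ref{prim}) shows that $x_\pm=1/\Delta(\pm t)$ and that the
other two coefficients vanish. Since $D(1/\Delta)=24\,G_2/\Delta$, it follows
from (\ref{eig}) and (\ref{ode}) that
\[
\rho_\pm=4\,G_2(\pm t).
\]

\medskip\noindent
\emph{Step 3: parity.} Take $v=u$ in (\ref{eig}). By (\ref{delta}), each
$\delta_g$ is unchanged by the substitution $t\mapsto it$. The sequence
$(\delta_g)$ is thus also a combination, over $\mathbb C((t))$, of geometric
progressions with ratios $\lambda_+(it)$, $\lambda_-(it)$ and $\lambda(it)$. The
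coefficients of $t$ in these ratios are $i$, $-i$ and $0$, so none of them is
$\lambda_+$ or $\lambda_-$. Linear independence forces $x_+=x_-=0$. Then
(\ref{eig}) and (\ref{ode}) become
\begin{equation}\label{rank1}
\delta_g=\lambda^g\,\delta_0,\qquad D\delta_0=6\rho\,\delta_0 .
\end{equation}
By (\ref{init}), $\delta_0$ and $\delta_1$ are nonzero. So
$\lambda=\delta_2/\delta_1$ and $\rho=D\delta_0/(6\delta_0)$ are series in
$t^4$, and $\lambda$ has no constant term.

\medskip\noindent
\emph{Step 4: the third eigenvalue.} Subtracting the known eigenvalues from the
traces in Proposition~\ref{P:trace} gives
\[
\lambda=\sum_{k\ge1}k\,\big(a\,\sigma(k)-4\sigma(2k)\big)\,t^{2k},\qquad
\rho=\rho(0)+\sum_{k\ge1}\big(b\,\sigma(k)-8\sigma(2k)\big)\,t^{2k}.
\]
Both coefficients of $t^2$ vanish by Step 3, so $a=12$ and $b=24$. Now
$3\sigma(k)-\sigma(2k)$ is zero for odd $k$ and equals $2\sigma(k/2)$ for even
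$k$. Hence
\[
\lambda=16\,L(t^4),\qquad\rho=\rho(0)+16\sum_{j\ge1}\sigma(j)\,t^{4j}.
\]
By (\ref{init}), $\delta_0=\delta_1/\lambda=\frac18t^{-4}+\cdots$. The leading
term of the differential equation in (\ref{rank1}) then gives
$\rho(0)=-\frac23$, that is, $\rho=16\,G_2(t^4)$. So
$D\delta_0=96\,G_2(t^4)\,\delta_0$. The series $1/\Delta(t^4)=t^{-4}+\cdots$
satisfies the same equation, whence $\delta_0=\frac18\,\Delta(t^4)^{-1}$.
Finally, (\ref{rank1}) gives
\[
\delta_g=\frac{16^g}{8}\cdot\frac{L(t^4)^g}{\Delta(t^4)} .\qedhere
\]
\end{proof}

\end{document}
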